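\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[top=1.5cm, bottom=2cm, left=2.5cm, right=2.5cm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\tZ}{\widetilde{\mathbb{Z}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title[Quaternionic projective bundles over Azumaya algebras]{Quaternionic Projective Bundle Theorem over Azumaya Algebras and MW-Motives of Twisted Forms of \(HP^n\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the quaternionic projective bundle theorem in MW-motives from symplectic vector bundles to hermitian bundles of symplectic type over an Azumaya algebra, and we determine exactly when the resulting formula holds. Over a field, we decompose into indecomposable summands the MW-motive of the twisted form of \(HP^n\) attached to an arbitrary central simple algebra with symplectic involution.
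\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In what follows, \(k\) is an infinite perfect field of characteristic not \(2\), and \(\{i\}\) stands for the twist \((i)[2i]\).

This paper computes MW-motives of quaternionic projective bundles that are locally trivial only in the \'etale topology. For Zariski locally trivial bundles the answer is the main theorem of N.~Yang \cite{Y}, which lifts a cohomological theorem of I.~Panin and C.~Walter \cite{PW}.

\begin{proposition}[\cite{Y}]\label{yang}
Let \(S\in Sm/k\), \(X\in Sm/S\), and let \(E\) be a symplectic bundle of rank \(2n+2\) on \(X\). The powers of the first Pontryagin class of the dual tautological bundle give an isomorphism
\[\tZ_S(HP(E))\cong\oplus_{i=0}^n\tZ_S(X)\{2i\}\]
of effective MW-motives, where \(HP(E)\) parametrizes the nondegenerate planes in \(E\).
\end{proposition}

Yang later treated projective, Grassmannian and flag bundles \cite{Y1,Y2}. A.~D'Angelo \cite[Theorem 4.9]{DA} allowed the symplectic form to take values in a line bundle. All these bundles are Zariski locally trivial.

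Twisting \(HP^n\) by an arbitrary \(PGSp_{2n+2}\)-torsor gives the affine variety of symmetric idempotents of reduced rank two in an algebra with symplectic involution. These varieties are the quaternionic counterparts of Severi-Brauer varieties, whose motives were decomposed by N.~Karpenko \cite{K0}. For \(n=1\) they are affine quadrics, whose reduced Voevodsky motives are studied in \cite{B4,V}. I know of no computation of their motives for larger \(n\). The closest results are those of M.~MacDonald \cite{Mac} on the divisor at infinity, and of V.~Petrov and N.~Semenov \cite{PS} on forms of \(F_4/Spin_9\).

Let \(D\) be an Azumaya algebra of degree \(d\) with an involution of the first kind. A \emph{symplectic \(D\)-bundle} is a hermitian or skew-hermitian \(D\)-module \(E\) whose adjoint involution is symplectic. Its nondegenerate submodules of reduced rank two form a scheme \(HP(E)\). Let \(H=D\oplus D\) be the hyperbolic plane and put
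\[B=\tZ(HP(H)).\]
We construct natural classes \(\kappa:\tZ(HP(E))\to B\) and \(c:\tZ(HP(E))\to\tZ\{2d\}\).

\begin{theorem}\label{main1}
Let \(X\in Sm/k\) be connected and let \(E\) be a symplectic \(D\)-bundle on \(X\) of reduced rank \(2dr+2e\), where \(e\in\{0,1\}\). Consider the map
\[\Phi:\tZ_X(HP(E))\longrightarrow\Big(\bigoplus_{i=0}^{r-1}B\{2di\}\Big)\oplus\tZ_X\{2dr\}^{\oplus e}\]
with components \(\kappa\boxtimes c^i\) and, if \(e=1\), \(c^r\). Then \(\Phi\) is an isomorphism in \(\widetilde{DM}(X)\) if and only if the generic fibre of \(E\) contains \(H^r\).
\end{theorem}

For \(X\in Sm/S\) one obtains a decomposition over \(S\) by forgetting the base. It holds in effective motives if \(D\) and its involution come from \(k\) (Remark \ref{effective}). For \(D=O_X\) we have \(B=\tZ_X\) and the condition is automatic, so we recover Proposition \ref{yang}. For quaternion algebras the theorem covers every rank.

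Over a field no hypothesis is needed, and the decomposition can be made complete. By Morita equivalence we may take \(D\) to be a division algebra. The \emph{rank} of a motive is the number of Tate summands of its reduction modulo \(2\) over an algebraic closure.

\begin{theorem}\label{main2}
Let \(D\) be a central division \(k\)-algebra of degree \(d\), and let \(E\) be a symplectic \(D\)-module of reduced rank \(2n+2\). Let \(r\) be the largest integer such that \(E\) contains \(H^r\) over some extension of odd degree, and put \(m=n+1-dr\). Then
\[\tZ(HP(E))\cong\Big(\bigoplus_{i=0}^{r-1}B\{2di\}\Big)\oplus N\{2dr\}\]
in \(\widetilde{DM}(k)\), with \(\rk B=d\) and \(\rk N=m\). Moreover:
\begin{enumerate}
\item If \(d=1\), then \(B=\tZ\) and \(N=0\).
\item If \(d=2\), then \(E=H^r\perp E_0\) with \(E_0\) anisotropic, \(N=\tZ(HP(E_0))\), and \(B=\tZ\oplus\beta\) with \(\beta\) indecomposable. We have \(N=0\) for \(m=0\) and \(N=\tZ\) for \(m=1\). For \(m\geq2\), \(N\) is a sum of indecomposable motives of ranks
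\[\begin{cases}1,\ m-2,\ 1&\text{if \(m\geq4\) and the trace form of \(E_0\) is similar to a Pfister form,}\\1,\ m-1&\text{otherwise.}\end{cases}\]
\item If \(d\geq4\), then \(B\) is indecomposable, and \(N\) is zero or indecomposable.
\end{enumerate}
These summands remain indecomposable in Voevodsky's motives modulo \(2\).
\end{theorem}

In (2), \(D\) carries its canonical involution, and the trace form of a hermitian form \(h\) is the quadratic form \(q_h(v)=h(v,v)\).

\begin{coro}\label{rankone}
The motive \(\tZ(HP(E))\) is a sum of \(n+1\) motives of rank one if and only if either \(d=1\), or \(d=2\) and \(m\leq2\).
\end{coro}

For example, let \(n\geq1\) and take the real variety whose real points form the compact manifold \(\mathbb{H}P^n\). Its reduced MW-motive is indecomposable unless \(n=3,7,15,\ldots\). In those cases it has exactly two indecomposable summands, one of them being the top cell.

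Section \ref{motives} collects the facts on motives that we use, and Section \ref{geometry} contains the geometry. The splittings are constructed in Section \ref{bundle}. Section \ref{two} uses Steenrod operations to exclude further splittings in index two. The proofs of both theorems are completed in Section \ref{complete}.

\textbf{Conventions. }
\begin{enumerate}
\item All fields have characteristic not \(2\). A \emph{base} is a smooth separated scheme over a field, which need not be perfect. Motivic spectra over a base are pulled back from the prime field.
\item Submodules are locally direct summands.
\item For maps \(f,g\) with source \(\tZ(Y)\), we write \(f\boxtimes g\) for \(f\otimes g\) composed with the diagonal.
\end{enumerate}

\section{Motives over smooth bases}\label{motives}
\subsection{MW-motives}
For a base \(X\), let \(\mathscr{D}(X)\) be the category of modules in \(\mathcal{SH}(X)\) over the MW-motivic cohomology spectrum \(H\tZ\). We write \(\tZ\) for its unit, \(\tZ(Y)\) for the motive of \(Y\in Sm/X\), and \(Th_Y(\xi)\) for the Thom motive of a virtual bundle \(\xi\) on \(Y\).

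For \(X\in Sm/k\), the unit of \(\widetilde{DM}(X)\) has underlying spectrum \(H\tZ\) \cite{BCDFO}. The resulting monoidal functor \(\mathscr{D}(X)\to\widetilde{DM}(X)\) is bijective on maps into the unit, hence on maps into any dualizable object. The motives in our theorems are dualizable, so we may and do work in \(\mathscr{D}(X)\).

From \(\mathcal{SH}\) we inherit homotopy purity, Nisnevich descent, continuity, and duality for smooth projective schemes. An object that vanishes over all residue fields is zero \cite[Proposition B.3]{BH}. Bundles with trivialized determinant have natural Thom isomorphisms and Euler classes \cite{A}. By \cite[Theorem 17]{B1} there is a distinguished triangle
\begin{equation}\label{square}
\mathbf{I}^{*+1}\longrightarrow H\tZ\longrightarrow H\mathbb{Z},
\end{equation}
where \(\mathbf{I}^*\) is the homotopy module of powers of the fundamental ideal in the Witt sheaf \(\mathbf{W}\).

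\begin{lemma}\label{vanishing}
Let \(Y,W\in Sm/X\), with \(W\) projective of relative dimension \(\delta\), and let \(\xi\) be a virtual bundle on \(W\). If \(w=s-\delta-\rk\xi\geq1\), then
\[\Hom(\tZ(Y)\{s\},Th_W(\xi)[j])=0\quad\text{for }j<w.\]
\end{lemma}
\begin{proof}
By duality the group is \(\Hom(Th_{Y\times_XW}(\xi'),\tZ[j])\) with \(\rk\xi'=w\). By Mayer-Vietoris we reduce to open subsets on which \(\xi'\) is trivial. Motivic cohomology vanishes in negative weights, so \eqref{square} identifies the group there with \(H^{j-w}(-,\mathbf{W})=0\).
\end{proof}

\subsection{Motives modulo \(2\)}
Over a field \(F\), extension of scalars along \(H\tZ\to H\mathbb{Z}/2\) sends \(\tZ(Y)\) to the Voevodsky motive \(M(Y)\) modulo \(2\). We write \(\one\) for the unit and \(Ch=CH/2\). For Chow motives \(N,N'\) we have \(\Hom(N,N'[1])=0\).

Call a Chow motive \emph{homogeneous} if it is a summand of a finite sum of twisted motives of projective homogeneous varieties. The \emph{upper motive} \(U(Y)\) of such a variety is the indecomposable summand of \(M(Y)\) with nonzero \(Ch^0\). We use the following results.
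\begin{enumerate}
\item[(C1)] A homogeneous motive is a sum of Tate motives over \(\bar F\). Its endomorphisms that vanish over \(\bar F\) are nilpotent, and it satisfies the Krull-Schmidt theorem \cite{CGM,CM,K1}.
\item[(C2)] For a semisimple group of inner type, every indecomposable summand of the motive of a projective homogeneous variety is some \(U(Y)\{s\}\), with \(Y\) projective homogeneous under the same group. Varieties with rational maps to each other have isomorphic upper motives \cite[\S\S2--3]{K1}.
\item[(C3)] If a projective homogeneous variety has no closed point of odd degree, all summands of its motive have even rank. If \(D\) is a division algebra of \(2\)-power degree \(d\geq2\), then \(M(SB_1(D))\) and \(M(SB_2(D))\) are indecomposable \cite[\S\S2, 4]{K1}. Here \(SB_i(D)\) parametrizes right ideals of reduced rank \(i\).
\end{enumerate}

\begin{lemma}\label{lifting}
Let \(M\to A_0\to A_1\to M[1]\) be a distinguished triangle with \(A_0,A_1\) homogeneous. Every endomorphism \(f\) of \(M\) extends to an endomorphism \((f,a,b)\) of the triangle, and some power of \((f,a,b)\) is idempotent.
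\end{lemma}
\begin{proof}
The extension exists since \(\Hom(A_1[-1],A_0)=0\). By (C1), some nonzero \(\phi\in\mathbb{F}_2[t]\) annihilates \(a\) and \(b\). Then \(\phi(f)\) factors through \(A_1[-1]\to M\) and also kills this map, so \(\phi(f)^2=0\). Thus \((f,a,b)\) generates a finite ring.
\end{proof}

In particular an idempotent \(f\) is part of an \emph{idempotent triple} \((f,a,b)\), which gives a distinguished triangle \(fM\to aA_0\to bA_1\).

\section{Quaternionic geometry over an Azumaya algebra}\label{geometry}
Let \(D\) be an Azumaya algebra of degree \(d\) on a base \(X\), with an \(O_X\)-linear involution \(\tau\). Put \(\varepsilon=-1\) if \(\tau\) is orthogonal and \(\varepsilon=1\) if it is symplectic. The reduced rank of a \(D\)-module is its \(O_X\)-rank divided by \(d\).

\begin{definition}
A symplectic \(D\)-bundle is a locally projective right \(D\)-module \(E\) of finite type with a nondegenerate \(\varepsilon\)-hermitian form \(h\). We denote by \(G(E)\) the scheme of submodules \(U\subseteq E\) of reduced rank two, by \(Z(E)\) the closed subscheme where \(h|_U=0\), and by \(HP(E)\) its complement.
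\end{definition}

\'Etale locally, \(D=\End(W)\) and \(E=E^\flat\otimes W^\vee\) for an ordinary symplectic bundle \(E^\flat\). Submodules of \(E\) then correspond to subbundles of \(E^\flat\). It follows that the \(\varepsilon\)-hermitian forms on the tautological module \(U\) make up a line bundle \(\Lambda\), whose nowhere vanishing sections are the nondegenerate forms. It also follows that \(G(E)\) and its divisor \(Z(E)\) are smooth and projective over \(X\). The purity triangle
\begin{equation}\label{purity}
\tZ(HP(E))\longrightarrow\tZ(G(E))\longrightarrow Th_{Z(E)}(\Lambda)
\end{equation}
shows that \(\tZ(HP(E))\) is dualizable. All three schemes depend only on \(\End_D(E)\) with its adjoint involution.

On \(HP(E)\), the vector bundle \(U^\vee=\mathcal{H}om_D(U,D)\) has rank \(2d\). The data \((D,\tau,U,h|_U)\) is \'etale locally isomorphic to a fixed split model. The automorphism group of this model is \((Sp_2\times\Gamma)/\mu_2\), where \(\Gamma\) is \(O_d\) or \(Sp_d\). A pair \((g,\gamma)\) acts on \(U^\vee\) with determinant \(\det(g)^{-d}\det(\gamma)^2=1\). So a volume form on the model descends to a natural trivialization of \(\det U^\vee\).

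\begin{definition}
The class \(c:\tZ(HP(E))\to\tZ\{2d\}\) is the Euler class of \(U^\vee\).
\end{definition}

The hyperbolic plane \(H=D\oplus D\) has the form \(\tau(x)y'+\varepsilon\tau(y)x'\). For \(x,y\in U^\vee\), let \([x,y]\in\Lambda\) be the pull-back of this form along \((x,y):U\to H\). In the split model \([x,y]=\sum_{i=1}^dx_i\wedge y_i\). Hence
\begin{equation}\label{onto}
[x,-]:U^\vee\longrightarrow\Lambda\quad\text{is surjective wherever }x\neq0.
\end{equation}

The next proposition adapts the geometry of \cite[\S\S4--5]{PW}.

\begin{proposition}\label{triangle}
Let \(E=H\perp E'\) and let \(\iota:HP(E')\to HP(E)\) be the inclusion. There is a distinguished triangle
\[B\longrightarrow\tZ(HP(E))\xrightarrow{\ \gamma\ }\tZ(HP(E'))\{2d\}\longrightarrow B[1]\]
whose first map is induced by \(H\subseteq E\), and \(\iota\{2d\}\circ\gamma=id\boxtimes c\).
\end{proposition}
\begin{proof}
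Write the tautological embedding as \((x,y,v):U\to D\oplus D\oplus E'\), so that \(h|_U=[x,y]+v^*h'\). Let \(Y\subseteq HP(E)\) be the zero scheme of \(x\). On \(Y\) the map \(v\) is an isometric embedding, so \(Y\) is the total space of \(U^\vee\) over \(HP(E')\). It is smooth of codimension \(2d\), with normal bundle \(U^\vee\). Purity and the Thom isomorphism give a triangle
\[\tZ(HP(E)\setminus Y)\longrightarrow\tZ(HP(E))\xrightarrow{\ \gamma\ }\tZ(HP(E'))\{2d\}.\]
The composite \(\iota\{2d\}\circ\gamma\) is the map to \(Th_{HP(E)}(U^\vee)\) induced by the section \(x\). This section is homotopic to the zero section, which gives the formula.

It remains to show that \(HP(H)\to HP(E)\setminus Y\) is an \(\mathbb{A}^1\)-equivalence. Let \(T\) be the scheme of pairs \((U,y')\) with \(U\in HP(E)\setminus Y\), \(y'\in U^\vee\) and \([x,y']=h|_U\). By \eqref{onto}, \(T\) is an affine bundle over \(HP(E)\setminus Y\).

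The isometric embedding \((x,y'):U\to H\) defines a morphism \(T\to HP(H)\). Its fibre over \((U,x,y')\) consists of the pairs \((y,v)\) with \([x,y]+v^*h'=[x,y']\). By \eqref{onto} again, \(T\) is an affine bundle over the vector bundle \(\mathcal{H}om_D(U,E')\) on \(HP(H)\). So the section \((y,v)=(y',0)\) is an equivalence \(HP(H)\to T\). Its composite with \(T\to HP(E)\setminus Y\) is the inclusion.
\end{proof}

\begin{lemma}\label{block}
There are distinguished triangles
\[B'\to B\to Th_{SB_1(D)}(\xi),\qquad B'\to\tZ(SB_2(D))\to Th_{SB_2(D)}(\Lambda),\]
with \(\rk\xi=d-1\). Consequently, for every \(Y\in Sm/X\),
\[\Hom(\tZ(Y)\{s\},B[j])=0\quad\text{if }s\geq2d\text{ and }j\leq1.\]
\end{lemma}
\begin{proof}
On \(HP(H)\), the image of \(x:U\to D\) has reduced rank one or two. Let \(O\) be the open subset where the rank is two, and put \(B'=\tZ(O)\). A point of \(O\) is an ideal \(x:U\hookrightarrow D\) together with \(y\in U^\vee\) such that \([x,y]\neq0\). By \eqref{onto}, \(O\) is an affine bundle over the complement of the zero section in the line bundle \(\Lambda\) on \(SB_2(D)\). This gives the second triangle.

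On the complement \(O'\) of \(O\), the ideals \(\ell=x(U)\) and \(\ell'=y(\ker x)\) have reduced rank one. Nondegeneracy of \(U\) means that they pair nontrivially. Such pairs \((\ell,\ell')\) form an affine bundle over \(SB_1(D)\), and \(O'\) is the vector bundle \(\mathcal{H}om_D(\ell,D/\ell')\) over the scheme of these pairs. So \(O'\) is smooth of relative dimension \(3d-3\), and has codimension \(d-1\). Purity and homotopy invariance of \(K_0\) give the first triangle.

The schemes \(SB_1(D)\) and \(SB_2(D)\) have relative dimensions \(d-1\) and \(2d-4\). So Lemma \ref{vanishing} applies to each of the three pieces with \(w\geq2\).
\end{proof}

\section{Quaternionic projective bundle theorem}\label{bundle}
By Proposition \ref{triangle} and Lemma \ref{block} with \(j=0,1\), the map \(B\to\tZ(HP(H\perp E))\) has a unique retraction, for every symplectic \(D\)-bundle \(E\).

\begin{definition}
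The class \(\kappa=\kappa_E\) is the composite of the inclusion with this retraction:
\[\tZ(HP(E))\longrightarrow\tZ(HP(H\perp E))\longrightarrow B.\]
\end{definition}

\begin{lemma}\label{kappa}
The class \(\kappa\) is compatible with base change, with isometric embeddings, and with the structure maps to \(\tZ\). Moreover \(\kappa_H=id\).
\end{lemma}
\begin{proof}
The first two assertions follow from uniqueness of the retraction. For the third, a map \(\tZ(HP(H\perp E))\to\tZ\) is determined by its restriction to \(B\), by Lemma \ref{vanishing}.

The group \(SL_2\) acts on \(H\perp H\) by isometries: in the standard way on the two \(x\)-coordinates, and by the inverse transpose on the two \(y\)-coordinates. The matrix \(\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\) carries the first embedding of \(H\) to the second. It is a product of elementary matrices, so the two embeddings of \(HP(H)\) are \(\mathbb{A}^1\)-homotopic. Hence \(\kappa_H=id\).
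\end{proof}

Write \(\Phi^r_E=(\kappa\boxtimes c^i)_{0\leq i<r}\).

\begin{proposition}\label{witt}
If \(E=H^r\perp E_0\), there is an isomorphism
\[(\Phi^r_E,\gamma_r):\tZ(HP(E))\longrightarrow\Big(\bigoplus_{i=0}^{r-1}B\{2di\}\Big)\oplus\tZ(HP(E_0))\{2dr\}\]
such that \(\gamma_r\) followed by the structure map of \(HP(E_0)\) is \(c^r\).
\end{proposition}
\begin{proof}
The case \(r=0\) is trivial. Otherwise write \(E=H\perp E'\). By Lemma \ref{kappa}, \(\kappa_E\) is a retraction of the first map in Proposition \ref{triangle}. So \((\kappa_E,\gamma)\) is an isomorphism. For every map \(u\) with source \(\tZ(HP(E))\), that proposition gives
\[(u\circ\iota)\{2d\}\circ\gamma=u\boxtimes c.\]
Take \(u=\kappa\boxtimes c^i\) and \(u=c^{r-1}\), and apply the induction hypothesis to \(E'\).
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{main1}]
The totally isotropic submodules of \(E\) of reduced rank \(dr\) form a smooth projective \(X\)-scheme, which has a point over the function field. Since \(X\) is regular, repeated use of the valuative criterion gives a point over each residue field. This point lifts to the henselian local ring.

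Over a local ring such a submodule is isomorphic to \(D^r\), and it is a Lagrangian of an orthogonal summand \(H^r\). So Nisnevich locally \(E=H^r\perp E_0\), with \(E_0\) of reduced rank \(2e\). Then \(HP(E_0)\) is empty if \(e=0\), and is the base if \(e=1\). By Proposition \ref{witt}, \(\Phi\) is locally an isomorphism, hence an isomorphism.
\end{proof}

\begin{remark}\label{effective}
Suppose that \((D,\tau)\) comes from \(k\). Then so does \(B\). The vanishing of maps into \(B[j]\) and \(\tZ\) used above then holds in \(\widetilde{DM}^{eff}(X)\), by adjunction along \(X\to\operatorname{Spec}k\) and the cancellation theorem over \(k\) \cite{BCDFO}. Purity and the Thom isomorphisms hold there by \cite{Y}. So the same proof gives an isomorphism of effective motives.
\end{remark}

\begin{remark}
For a bundle of any reduced rank whose generic fibre contains \(H^r\), the proof shows that \(\Phi^r_E\) has a section Nisnevich locally. I do not claim a global section outside the ranks in Theorem \ref{main1}.
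\end{remark}

If \(d=2\) and \(\tau\) is the canonical involution, then \(H=\langle1,-1\rangle\), so \(HP(H)\) has a section. Thus \(B=\tZ\oplus\beta\), where \(\beta\) is the fibre of the structure map. We now apply the bundle theorem over the base \(Z(V)\) to split off the top cell for Pfister forms. The use of \v Cech schemes follows Voevodsky and Vishik (see \cite{V}).

\begin{proposition}\label{pfister}
Let \((V,h)\) be a hermitian space of dimension \(m=2\rho\geq2\) over a quaternion division \(k\)-algebra \(Q\), with \(q_h\) similar to a Pfister form. If \(V_1\subset V\) is a nondegenerate hyperplane, then \(\tZ(HP(V_1))\to\tZ(HP(V))\) is split injective.
\end{proposition}
\begin{proof}
Let \(T\) be the cone of this map, and let \(K\) be the fibre of
\[(c^i)_{i<\rho}:\tZ(HP(V_1))\longrightarrow\oplus_{i<\rho}\tZ\{4i\}.\]
The classes \(c^i\) extend to \(HP(V)\), so the boundary map \(T\to\tZ(HP(V_1))[1]\) lifts to \(K[1]\). It suffices to prove that \(\Hom(T,K[1])=0\).

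Put \(Z=Z(V)\). Let \(\mathscr{X}\) be the motive of the \v Cech nerve of \(Z\), and let \(\widetilde{\mathscr{X}}\) be the cone of \(\mathscr{X}\to\tZ\). We treat \(\mathscr{X}\otimes T\) and \(\widetilde{\mathscr{X}}\otimes T\) separately.

Over \(k(Z)\) the form \(q_h\) is isotropic, hence hyperbolic. So over this field \(V\cong H^\rho\), and \(V_1\) contains \(H^{\rho-1}\). Apply the part of Theorem \ref{main1} just proved to \(V\) and \(V_1\) over the base \(Z\). By Lemma \ref{kappa} we obtain
\[T|_Z\cong\beta\{4\rho-4\},\qquad K|_Z\cong\oplus_{i<\rho-1}\beta\{4i\}.\]
By Lemma \ref{block} and adjunction, \(\Hom(\tZ(Z^s)\otimes T,K[j])=0\) for all \(s\geq1\) and \(j\leq1\). Therefore \(\Hom(\mathscr{X}\otimes T,K[1])=0\).

Tensoring with \(\widetilde{\mathscr{X}}\) kills every Thom motive over a smooth variety that maps to \(Z\). By \eqref{purity}, we may thus replace \(T\) by the cone of \(\tZ(G(V_1))\to\tZ(G(V))\). Let \(o\in G(V)\) be the point \(V_1^\perp\). The submodules meeting \(V_1^\perp\) trivially form a vector bundle over \(G(V_1)\). Its complement in \(G(V)\setminus o\) is the smooth Schubert stratum where \(U\cap V_1^\perp\) has reduced rank one. This stratum maps to the conic \(SB_1(Q)\). The conic maps to \(Z\), because \(Z\) is projective and has a point over the function field of the conic. Purity at \(o\) now gives
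\[\widetilde{\mathscr{X}}\otimes T\cong\widetilde{\mathscr{X}}\{4m-4\}.\]
The motive \(K\) is built by extensions from \(\tZ(G(V_1))\), \(Th_{Z(V_1)}(\Lambda)[-1]\) and the \(\tZ\{4i\}[-1]\) with \(i<\rho\). Since \(\dim G(V_1)=4m-8\), Lemma \ref{vanishing} gives \(\Hom(\tZ(Y)\{4m-4\},K[j])=0\) for all smooth \(Y\) and \(j\leq1\). Hence \(\Hom(\widetilde{\mathscr{X}}\otimes T,K[1])=0\).
\end{proof}

\section{Forms of index two}\label{two}
In this section motives are taken modulo \(2\). Let \(F\) be a field, \(Q\) a quaternion division \(F\)-algebra with conic \(C\), and \((V,h)\) a hermitian space of dimension \(m\geq1\) over \(Q\). Put
\[\rho=\lfloor m/2\rfloor,\qquad G=G(V),\qquad Z=Z(V),\qquad M=M(HP(V)).\]
The triangle \eqref{purity} becomes
\begin{equation}\label{mod2}
M\longrightarrow M(G)\longrightarrow M(Z)\{1\},
\end{equation}
and its second map acts on Chow groups by restriction to \(Z\).

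The Witt index of \(q_h\) is four times that of \(h\). By Springer's theorem, \(Z\) has no closed point of odd degree if \(h\) is anisotropic. Let
\[F=F_0\subset\cdots\subset F_t=L\]
be the generic splitting tower of \(q_h\), stopped at the first field over which \(h\) has Witt index \(\rho\). Each step is the function field of an anisotropic form of dimension at least \(8\). By the subform theorem, \(Q_L\) is a division algebra.

\subsection{Cycles and idempotents}
\begin{definition}
Let \(Y,W\) be smooth and projective, with \(W\) possibly disconnected. A class in \(Ch(Y)\) is \emph{\(W\)-negligible} if it is a push-forward from \(Y\times W\).
\end{definition}

Negligible classes form an ideal which is preserved by correspondences. It contains the class of every subvariety over whose function field \(W\) has a point. If \(W\) has no closed point of odd degree, negligible classes are numerically trivial.

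For \(0\leq i<m\) put
\[g_i=c^{m-1-i}\in Ch_{4i}(G),\qquad z_i=g_i|_Z\in Ch_{4i-1}(Z),\]
where \(c=c_4(U^\vee)\). These are the classes of \(G(V')\) and \(Z(V')\) for a nondegenerate subspace \(V'\) of dimension \(i+1\). If \(V\) has a totally isotropic subspace \(V''\) of dimension \(j+1\), put \(l_j=[G(V'')]\in Ch_{4j}(Z)\). Then
\[\deg(c^ig_i)=1,\qquad\deg(z_{m-1-j}l_j)=\deg(c^jl_j)=1.\]

\begin{lemma}\label{cells}
Write \(V=H^r\perp V_0\) with \(V_0\) anisotropic, and put \(W=C\sqcup Z(V_0)\). The \(g_i\) form a basis of \(Ch(G)\) modulo \(C\)-negligible classes. The classes \(l_j\) and \(z_{m-1-j}\), for \(0\leq j<r\), form a basis of \(Ch(Z)\) modulo \(W\)-negligible classes. Both quotients are the Chow groups modulo numerical equivalence.
\end{lemma}
\begin{proof}
Order the components of \(U\to V\) as \(x_1,\ldots,x_r,v,y_1,\ldots,y_r\), with \(v:U\to V_0\). Stratify \(Z\) according to the first nonzero component and, if this is an \(x_i\) or a \(y_i\), according to whether it is invertible.

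If that component is an \(x_i\) or a \(y_i\) and is not invertible, the residue field splits \(Q\). If it is \(v\), then either \(Q\) splits or \(v(U)\) is a point of \(Z(V_0)\). So \(W\) has a point over every residue field of these strata. The remaining strata are affine spaces of dimensions \(4(m-1-j)-1\) and \(4j\), for \(0\leq j<r\). Indeed, one normalizes the invertible component to \(1\); if it is \(x_i\), the isotropy equation determines the reduced trace of \(y_i\).

By localization, the quotient of \(Ch(Z)\) has dimension at most \(2r\). The displayed degrees show that our \(2r\) classes are numerically independent. The argument for \(G\) is the same, using any coordinates on \(V\).
\end{proof}

\begin{lemma}\label{summands}
Over each \(F_s\), every indecomposable summand of \(M(G)\) is a twist of \(\one\) or of \(M(C)\). Every indecomposable summand of \(M(Z)\) is a twist of \(M(C)\) or of \(U(Y)\), where \(Y\) is the variety of totally isotropic \(Q\)-subspaces of some dimension at most \(\rho\). In particular \(Y(L)\neq\emptyset\), and over \(L\) only twists of \(\one\) and \(M(C)\) occur.
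\end{lemma}
\begin{proof}
Apply (C2) to the groups \(SL(V)\) and \(Sp(V,h)\). A flag variety involving an odd reduced rank has a point exactly over the splitting fields of \(Q\), so its upper motive is \(M(C)\). The other flag varieties of \(SL(V)\) have rational points. The other flag varieties of \(Sp(V,h)\) have a point exactly when the largest member of the flag exists.
\end{proof}

Fix an idempotent triple \((f,a,b)\) of \eqref{mod2}. Define \(\lambda_i,\nu_j\in\{0,1\}\), for \(i<m\) and \(j<\rho\), by the following congruences modulo \(C\)-negligible classes:
\[a_*g_i\equiv\lambda_ig_i\ \text{ over }F,\qquad b_*l_j\equiv\nu_jl_j\ \text{ over }L.\]
Restricting the first congruence to \(Z\) gives
\begin{equation}\label{bz}
b_*z_i\equiv\lambda_iz_i\ \text{ over }F.
\end{equation}
Tate summands are counted by the Chow groups modulo numerical equivalence. So the Tate summands of \(aM(G)_L\) are the \(\one\{4i\}\) with \(\lambda_i=1\). Those of \(bM(Z)_L\) are the \(\one\{4j\}\) with \(\nu_j=1\), and the \(\one\{4i-1\}\) with \(i\geq m-\rho\) and \(\lambda_i=1\).

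\begin{lemma}\label{rank}
We have
\[\rk fM=\sum_{i<m-\rho}\lambda_i+\sum_{j<\rho}\nu_j.\]
If this number is zero, then \(f=0\).
\end{lemma}
\begin{proof}
Over \(\bar F\) we have \(M=\oplus_{i<m}\one\{2i\}\) by Proposition \ref{yang}, so \eqref{mod2} splits. Hence the Poincar\'e polynomial of \(fM\) is the difference of those of \(aM(G)\) and \(bM(Z)\{1\}\). It involves only even powers, so its value at \(-1\) is the rank. Twists of \(M(C)\) contribute zero at \(-1\). The formula follows from the lists of Tate summands.

Suppose the rank is zero. Let \(N\cong U(Y)\{s\}\) be a summand of \(bM(Z)\) with \(Y(L)\neq\emptyset\). The canonical map \(N\to\one\{s\}\) has a section over \(L\). Since all \(\nu_j\) vanish, \(s=4i-1\) for some \(i\). By Lemma \ref{cells} over \(L\), the composite \(M(Z)\to N\to\one\{s\}\) takes the value \(1\) on \(z_i\). This class is defined over \(F\), so \(N\cong\one\{s\}\).

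Thus \(aM(G)\) and \(bM(Z)\{1\}\) are sums of twists of \(\one\) and \(M(C)\). They have the same Tate summands and the same Poincar\'e polynomial, so they are abstractly isomorphic. The given map between them is invertible over \(\bar F\), hence invertible by (C1). Its fibre \(fM\) is zero.
\end{proof}

\subsection{Relations given by Steenrod operations}
Let \(Sq_\bullet\) and \(Sq^\bullet\) be the homological and cohomological total Steenrod operations on \(Ch\) \cite[Chapter XI]{EKM}. The first commutes with proper push-forwards. The second is multiplicative and commutes with pull-backs. On a smooth variety, \(Sq_\bullet\) is \(Sq^\bullet\) multiplied by the inverse of the total Chern class of the tangent bundle.

For \(Y\) smooth projective without closed points of odd degree, put
\[\theta(x)=\tfrac12\deg Sq_\bullet(x)\in\mathbb{Z}/2,\qquad x\in Ch(Y).\]
Here the degree is taken on an integral lift of the zero-dimensional component. The map \(\theta\) is additive and commutes with push-forwards between such varieties. It is the invariant in Rost's degree formula. Comparing degrees modulo \(4\), as in the next proof, is a technique familiar from \cite{EKM,K2}.

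\begin{lemma}\label{theta}
Let \(Y\) be as above. Let \(W\) be smooth projective over an extension \(F'/F\), without closed points of odd degree. If homogeneous classes \(x,y\in Ch(Y)\) are both \(W\)-negligible over \(F'\), and \(\dim(xy)>\dim W\), then \(\theta(xy)=0\).
\end{lemma}
\begin{proof}
Choose integral lifts \(\alpha,\alpha'\) of \(Sq_\bullet(x),Sq^\bullet(y)\). We must show that \(4\) divides \(\deg(\alpha\alpha')\), and we may compute over \(F'\).

Write \(x=p_*x'\), where \(p:Y\times W\to Y\) is the projection, and lift \(Sq_\bullet(x')\) to an integral class \(\alpha_1\). Then \(\alpha=p_*\alpha_1+2\alpha_2\) for some \(\alpha_2\). The class \(Sq^\bullet(y)\) is \(W\)-negligible, so \(\deg(\alpha_2\alpha')\) is even. Therefore
\[\deg(\alpha\alpha')\equiv\deg(\alpha_1\cdot p^*\alpha')\equiv2\theta(x'\cdot p^*y)\pmod4.\]
The last term vanishes, since the push-forward of \(x'\cdot p^*y\) to \(W\) is zero for dimension reasons.
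\end{proof}

\begin{lemma}\label{relation}
Suppose that \(h\) is anisotropic, and has Witt index \(r\) over \(F_s\). Let \(i<m-r\) and \(0\leq j<r\). If \(i-j\) is a power of two (possibly \(1\)) and \(i-j\geq m-2r\), then \(\lambda_i=\nu_j\).
\end{lemma}
\begin{proof}
First we show that \(\theta(z_{i-j})=1\). This class is represented by \(Z(V')\), with \(V'\) of dimension \(i-j+1\). Diagonalize \(V'\) and normalize its last coordinate to \(1\). This shows that \(Z(V')\) is birational to the quadric of a subform of \(q_h\), of dimension \(\delta=4(i-j)-1\) (compare \cite{Mac}). Pushing forward the closure of the graph shows that \(\theta\) has the same value on the two fundamental classes. On an anisotropic quadric of dimension \(\delta\), this value is the coefficient of \(t^\delta\) in \((1+2t)(1+t)^{-\delta-2}\). Modulo \(2\) it equals \(\binom{2\delta+1}{\delta}\), which is odd because \(\delta+1\) is a power of two.

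Let \(b^*\) be the action of the transpose of \(b\). The map \(\theta\) kills \(C\)-negligible classes of dimension greater than one, as one sees by pushing forward to \(C\). Using the two projections of \(Z\times Z\) and then \eqref{bz}, we get
\[\theta(z_i\cdot b^*c^j)=\theta(b_*z_i\cdot c^j)=\lambda_i\theta(z_{i-j})=\lambda_i.\]
So \(\theta(z_iy)=\lambda_i-\nu_j\), where \(y=b^*c^j-\nu_jc^j\in Ch^{4j}(Z)\).

Let \(W\) be as in Lemma \ref{cells} over \(F_s\). By that lemma, \(z_i\) is \(W\)-negligible since \(i<m-r\), and \(y\) is \(W\)-negligible since \(\deg(yl_j)=0\). The components of \(W\) have dimension \(1\) or \(4(m-2r-1)-1\), both less than \(\delta\). Now apply Lemma \ref{theta}.
\end{proof}

\begin{proposition}\label{connections}
Suppose that \(h\) is anisotropic and \(m\geq3\).
\begin{enumerate}
\item We have \(\lambda_1=\cdots=\lambda_{m-\rho-1}=\nu_0=\cdots=\nu_{m-\rho-2}\).
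\item If \(q_h\) is not similar to a Pfister form, then \(\rk fM=\lambda_0+(m-1)\nu_0\).
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), apply Lemma \ref{relation} over \(L\), with \(i-j=1\) and \(i-j=2\). If \(m\) is odd, (2) follows from Lemma \ref{rank}. Let \(m=2\rho\). It remains to prove that \(\nu_{\rho-1}=\nu_0\).

Over \(F'=F_{t-1}\), write \(V=H^r\perp V_0\) with \(V_0\) anisotropic of dimension \(2u\). The trace form of \(V_0\) becomes hyperbolic over its own function field. So it is similar to a Pfister form, and \(u\) is a power of two. Our hypothesis gives \(r\geq1\). Lemma \ref{relation} over \(F'\) yields
\[\lambda_{m-r-1}=\nu_{r-1},\]
and \(\nu_{r-1}=\nu_0\) by (1), since \(r\leq\rho-1\).

Over \(F'\), a variety \(Y\) as in Lemma \ref{summands} either has a point, or has points over exactly the same extensions as this Pfister quadric. So \(U(Y)\) is \(\one\) or the Rost motive \(R\), and \(R_L=\one\oplus\one\{4u-1\}\) \cite{R}.

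Decompose \(bM(Z)\) and \((1-b)M(Z)\) into indecomposables over \(F'\). Exactly one of these contains \(\one\{4\rho-4\}\) over \(L\). It is not a Tate motive, by Lemma \ref{cells} over \(F'\), so it is a twist of \(R\). No Tate summand of \(M(Z)_L\) has weight congruent to \(1\) modulo \(4\), so it is \(R\{4\rho-4\}\). Its other Tate summand has weight
\[4(\rho+u-1)-1=4(m-r-1)-1.\]
Hence \(\nu_{\rho-1}=\lambda_{m-r-1}=\nu_0\).
\end{proof}

\section{Complete decompositions}\label{complete}
We first exclude summands of rank zero. The passage to MW-motives follows the strategy of T.~Bachmann's conservativity theorem \cite{B3}.

\begin{proposition}\label{phantom}
Let \(E\) be a symplectic \(D\)-module over a field \(F\). A direct summand \(N\) of rank zero of \(M(HP(E))\), or of \(\tZ(HP(E))\), is zero.
\end{proposition}
\begin{proof}
Consider first motives modulo \(2\). Over every residue field of \(G(E)\), the index of \(D\) is at most two. So \(N\) vanishes there, by Lemma \ref{rank} in index two and by Proposition \ref{witt} in the split case. Hence the pull-backs of \(N\) to \(G(E)\) and \(Z(E)\) vanish. By adjunction and \eqref{purity}, \(\Hom(M(HP(E)),N)=0\). Thus \(N=0\).

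Now let \(N\) be an MW-motive. By continuity we may assume that \(F\) is finitely generated over its prime field. By the first part, \(2\) is invertible on the integral Voevodsky motive of \(N\). That motive vanishes over a separable splitting field of \(D\) of \(2\)-power degree. So it is zero by transfer.

The compact object \(N'=N\otimes N^\vee\) therefore has no nonzero maps to \(H\mathbb{Z}\)-modules. By \eqref{square} and the isomorphisms \(\mathbf{I}^q/\mathbf{I}^{q+1}\cong\mathbf{K}^M_q/2\), the natural maps
\[\cdots\longrightarrow H^0(N',\mathbf{I}^2)\longrightarrow H^0(N',\mathbf{I}^1)\longrightarrow\End(N)\]
are bijective.

The object \(N'\) lies in the thick subcategory generated by finitely many twisted motives of smooth varieties. For the residue fields \(K\) of these varieties, the \(2\)-cohomological dimension of \(K(\sqrt{-1})\) is bounded. So \(2:I^q(K)\to I^{q+1}(K)\) is bijective for all large \(q\), uniformly in \(K\) \cite[\S35]{EKM}. By the Gersten resolution, \(2:H^0(N',\mathbf{I}^q)\to H^0(N',\mathbf{I}^{q+1})\) is bijective for large \(q\). Hence \(2\) is invertible in \(\End(N)\).

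Thus \(N=N^+\oplus N^-\), according to the sign of \(\langle-1\rangle\). By \eqref{square}, \(N^+\) is the Voevodsky motive of \(N\) with \(2\) inverted, so it is zero. By \cite{B2}, the minus part of \(\mathscr{D}(F)[1/2]\) is the derived category of sheaves of \(\mathbb{Z}[1/2]\)-modules on the real spectrum of \(F\). We may therefore assume that \(F\) is real closed.

Then \(N\) is a summand of the chain complex of the semialgebraic set \(HP(E)(F)\). If \(D\) is split, this set has the homology of \(\mathbb{C}P^n\). Otherwise it is the union of the positive lines and the negative lines, and each nonempty part retracts onto a quaternionic projective space. In both cases the homology is free.

If \(N\neq0\), a shift of \(\tZ^-=\tZ[(1-\langle-1\rangle)^{-1}]\) is thus a summand of \(N\), and so \(\tZ^-\) is compact. Being a sequential colimit of copies of \(\tZ\), it is then a retract of \(\tZ\). This is impossible, since \(\End(\tZ)=GW(F)\) has no nontrivial idempotent.
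\end{proof}

To reach higher indices we use two theorems of Karpenko and J.-P.~Tignol. Let \((A,\sigma)\) be a central simple \(F\)-algebra with symplectic involution, and put \(F_A=F(SB_2(A))\). If \(A\) is not split, it has index two over \(F_A\).
\begin{enumerate}
\item[(I1)] If \(\sigma\) is hyperbolic over \(F_A\), it is hyperbolic \cite[Appendix]{K2}.
\item[(I2)] If \(\sigma\) is isotropic over \(F_A\), it is isotropic over an extension of \(F\) of odd degree \cite{K3}.
\end{enumerate}
See \cite{BQ} for a survey of both.

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{main1}]
We pass to the function field of \(X\) and reduce modulo \(2\). If \(D\) is split there is nothing to prove.

Suppose that \(D\) has index two. Choose \(E'=H^r\perp E_0\) with \(E_0\) of reduced rank \(2e\). The hypothesis and Proposition \ref{witt} give \(M(HP(E))\cong M(HP(E'))\). Form the homotopy push-out of the two maps from this motive to \(M(G(E))\) and \(M(G(E'))\). Extensions of Chow motives split, so computing the push-out in two ways gives
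\[M(G(E'))\oplus M(Z(E))\{1\}\cong M(G(E))\oplus M(Z(E'))\{1\}.\]
Compare the dimensions of the Chow groups modulo numerical equivalence, using Lemma \ref{cells}. The quaternionic hermitian forms corresponding to \(E\) and \(E'\) must have the same Witt index. So \(E\) contains \(H^r\).

Suppose that the index is at least four. Then \(G(E)\) and \(Z(E)\) have no closed point of odd degree. By Lemma \ref{lifting} and (C3), all summands of \(M(HP(E))\) have even rank, so \(e=0\). By the previous case \(E\) is hyperbolic over \(F_A\), where \(A=\End_D(E)\). By (I1) it is hyperbolic, so \(E\cong H^r\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
\emph{The decomposition.} If \(d\leq2\), the Witt index does not change under extensions of odd degree, and Proposition \ref{witt} applies.

In general let \(N\{2dr\}\) be the fibre of \(\Phi^r_E\), and let \(\partial\) be the boundary map of the resulting triangle. By Proposition \ref{witt}, \(\partial\) vanishes over an extension \(k'\) of odd degree over which \(E\) contains \(H^r\). It also vanishes over a splitting field \(k''\) of \(D\) of \(2\)-power degree. The annihilator of \(\partial\) in \(GW(k)=\End(\tZ)\) thus contains all transfers from \(GW(k')\) and \(GW(k'')\). These are the Scharlau transfers \cite{H}.

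So the annihilator contains an odd multiple and a \(2\)-power multiple of \(\langle1,-1\rangle\), and hence \(\langle1,-1\rangle\) itself. By Scharlau's computation for extensions of odd degree, it also contains a form Witt equivalent to \(\langle1\rangle\). Therefore \(\partial=0\).

By Proposition \ref{phantom}, it now suffices to prove the indecomposability statements modulo \(2\), and summands of rank one are automatically indecomposable. Case (1) is clear.

\emph{Case (2).} For \(m\geq1\), a rational point gives \(N=\tZ\oplus\overline N\). Only \(m\geq3\) needs an argument. An idempotent of \(\overline N\) modulo \(2\), extended by zero, is killed by the structure map, so it has \(\lambda_0=0\). If the trace form is not similar to a Pfister form, its image has rank \(0\) or \(m-1\) by Proposition \ref{connections}. So \(\overline N\) is indecomposable.

In the Pfister case, Proposition \ref{pfister} gives \(N\cong\tZ(HP(V_1))\oplus T\) with \(\rk T=1\). The space \(V_1\) is anisotropic of odd dimension \(m-1\geq3\), so the previous paragraph applies to it.

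\emph{Case (3), the motive \(B\).} Lemma \ref{block}, the octahedral axiom and the splitting of extensions of Chow motives give a triangle
\[M(HP(H))\longrightarrow M(SB_2(D))\oplus M(SB_1(D))\{d-1\}\longrightarrow M(SB_2(D))\{1\}.\]
Let \((f,a,b)\) be an idempotent triple of it. By (C3) we may assume that \(b=0\), after passing to the complementary triple. The image of \(f\) is then isomorphic to that of \(a\). If nonzero, it contains one of the two indecomposable summands of the middle term. Over \(\bar k\), each of these has a Tate summand of odd weight, whereas \(M(HP(H))\) has none. So \(f=0\).

\emph{Case (3), the motive \(N\).} By Proposition \ref{phantom} we may replace \(k\) by \(k'\). Then \(N=\tZ(HP(E_0))\), where \(E_0\) stays anisotropic over all extensions of odd degree. Assume \(E_0\neq0\). Its reduced rank \(2m\) is divisible by \(d\), so \(m\) is even. By (I2), over \(K=k(G(E_0))\) it corresponds to an anisotropic hermitian space of dimension \(m\) over a quaternion division algebra.

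Let \((f,a,b)\) be an idempotent triple over \(k\) of the reduction of \eqref{purity} for \(E_0\), with invariants \(\lambda_i,\nu_j\) over \(K\). Passing to the complement, assume that \(\lambda_0=1\). Then \(aM(G(E_0))\) contains the upper motive of \(G(E_0)\), which is \(M(SB_2(D))\) by (C2) and (C3). Over \(K\), the variety \(SB_2(D)\) parametrizes lines in a quaternionic space of dimension \(d/2\geq2\). Its motive contains \(\one\{4\}\) by Lemma \ref{cells}, so \(\lambda_1=1\).

The image of \(f\) now has rank at least \(m-1\). For \(m=2\) this follows from Lemma \ref{rank} alone, and for \(m\geq4\) from that lemma and Proposition \ref{connections}(1). The rank is even by (C3), since it is the difference of the ranks of the images of \(a\) and \(b\). So it equals \(m\), and \(f=1\) by Proposition \ref{phantom}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rankone}]
By Lemma \ref{lifting}, every endomorphism of an indecomposable summand of \(M(HP(E))\) is invertible or nilpotent. So the Krull-Schmidt theorem holds for \(M(HP(E))\), and the ranks of its indecomposable summands are those given by Theorem \ref{main2}. They are all equal to one exactly in the stated cases. In those cases that theorem gives the required decomposition of the MW-motive.
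\end{proof}

\begin{thebibliography}{BCDFO}
\bibitem[A]{A} A. Ananyevskiy, \emph{SL-oriented cohomology theories}, arXiv:1901.01597.
\bibitem[B1]{B1} T. Bachmann, \emph{The generalized slices of Hermitian K-theory}, J. Topol. 10 (2017).
\bibitem[B2]{B2} T. Bachmann, \emph{Motivic and real \'etale stable homotopy theory}, Compos. Math. 154 (2018).
\bibitem[B3]{B3} T. Bachmann, \emph{On the conservativity of the functor assigning to a motivic spectrum its motive}, Duke Math. J. 167 (2018).
\bibitem[B4]{B4} T. Bachmann, \emph{On the invertibility of motives of affine quadrics}, Doc. Math. 22 (2017).
\bibitem[BCDFO]{BCDFO} T. Bachmann, B. Calm\`es, F. D\'eglise, J. Fasel, P. A. \O stv\ae r, \emph{Milnor-Witt motives}, Mem. Amer. Math. Soc. 311 (2025), no. 1572.
\bibitem[BH]{BH} T. Bachmann, M. Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).
\bibitem[BQ]{BQ} J. Black, A. Qu\'eguiner-Mathieu, \emph{Involutions, odd degree extensions and generic splitting}, Enseign. Math. 60 (2014), 377--395.
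\bibitem[CGM]{CGM} V. Chernousov, S. Gille, A. Merkurjev, \emph{Motivic decomposition of isotropic projective homogeneous varieties}, Duke Math. J. 126 (2005).
\bibitem[CM]{CM} V. Chernousov, A. Merkurjev, \emph{Motivic decomposition of projective homogeneous varieties and the Krull-Schmidt theorem}, Transform. Groups 11 (2006).
\bibitem[DA]{DA} A. D'Angelo, \emph{KW-Euler classes via twisted symplectic bundles}, arXiv:2411.06504.
\bibitem[EKM]{EKM} R. Elman, N. Karpenko, A. Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, AMS Colloq. Publ. 56, 2008.
\bibitem[H]{H} M. Hoyois, \emph{A quadratic refinement of the Grothendieck-Lefschetz-Verdier trace formula}, Algebr. Geom. Topol. 14 (2014).
\bibitem[K0]{K0} N. Karpenko, \emph{Grothendieck Chow motives of Severi-Brauer varieties}, Algebra i Analiz 7 (1995).
\bibitem[K1]{K1} N. Karpenko, \emph{Upper motives of algebraic groups and incompressibility of Severi-Brauer varieties}, J. Reine Angew. Math. 677 (2013); arXiv:0904.2844.
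\bibitem[K2]{K2} N. Karpenko, \emph{Hyperbolicity of orthogonal involutions}, with an appendix by J.-P. Tignol, Doc. Math., Extra Volume Suslin (2010).
\bibitem[K3]{K3} N. Karpenko, \emph{Isotropy of symplectic involutions}, C. R. Math. Acad. Sci. Paris 348 (2010), 1151--1153.
\bibitem[Mac]{Mac} M. MacDonald, \emph{Projective homogeneous varieties birational to quadrics}, arXiv:0903.3698.
\bibitem[PS]{PS} V. Petrov, N. Semenov, \emph{Rost motives, affine varieties, and classifying spaces}, arXiv:1506.07788.
\bibitem[PW]{PW} I. Panin, C. Walter, \emph{Quaternionic Grassmannians and Borel classes in algebraic geometry}, arXiv:1011.0649.
\bibitem[R]{R} M. Rost, \emph{The motive of a Pfister form}, preprint, 1998.
\bibitem[V]{V} A. Vishik, \emph{Affine quadrics and the Picard group of the motivic category}, arXiv:1802.06112.
\bibitem[Y]{Y} N. Yang, \emph{Quaternionic projective bundle theorem and Gysin triangle in MW-motivic cohomology}, arXiv:1703.02877.
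\bibitem[Y1]{Y1} N. Yang, \emph{Projective bundle theorem in MW-motivic cohomology}, arXiv:2006.11774.
\bibitem[Y2]{Y2} N. Yang, \emph{Split Milnor-Witt motives and its applications to fiber bundles}, arXiv:2011.00833.
\end{thebibliography}
\end{document}
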